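\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\BDO}{BDO}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\scpr}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

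\begin{document}
\title{\bf A short proof of the limit operator criteria\\ on polyanalytic Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hagger's limit operator criteria for compactness and Fredholmness on polyanalytic Fock spaces. Both criteria follow from one inequality, in which the norms of the limit operators are integrated against a probability measure on the Stone--\v{C}ech boundary. The proof needs neither a uniform bound for the inverses of the limit operators nor the construction of a regularizer. The polyanalytic Bauer--Isralowitz theorem is recovered as an application.
\end{abstract}

\section{Introduction}

A smooth function $f \colon \C \to \C$ is called polyanalytic of order at most $n$ if it is annihilated by $(\partial/\partial\bar z)^n$. Those that are square integrable with respect to
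\[\mathrm{d}\mu(z) = \frac{1}{\pi}e^{-\abs{z}^2} \dd z,\]
where $\mathrm{d}z$ is area measure, form a closed subspace $\Fc^2_n$ of $L^2(\C,\mu)$, the polyanalytic Fock space. The true polyanalytic Fock spaces are the orthogonal differences $\Fc^2_{(k)} := \Fc^2_k \ominus \Fc^2_{k-1}$, with $\Fc^2_0 := \{0\}$. Throughout, $H$ is one of the spaces $\Fc^2_{(k)}$ or $\Fc^2_n$, and $P$ is the orthogonal projection onto $H$. It is classical that
\begin{equation} \label{eq:P}
Pf(z) = \int_{\C} f(w)\,q(\abs{z-w}^2)e^{z\bar w} \dd\mu(w),
\end{equation}
where $q$ is the Laguerre polynomial $L^0_{k-1}$ or $L^1_{n-1}$, respectively; see \cite{AbFei,Vasilevski}. We will only use that $q$ is a polynomial.

Shifting a band-dominated operator $T$ on $H$ towards a point $x$ of the Stone--\v{C}ech boundary $\beta\C \setminus \C$ produces a limit operator $T_x$. Hagger \cite[Theorem 14]{Hagger} proved that the compact operators on $H$ are exactly the band-dominated operators whose limit operators all vanish, and that a band-dominated operator is Fredholm exactly when all of its limit operators are invertible. His proof checks the hypotheses of the general theory of Hagger and Seifert \cite[Corollary 4.24 and Theorem 4.38]{HaSe}, and the main work is done there.

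The Fredholm criterion is the harder part. On sequence spaces it was obtained in two stages. First, if the limit operators have uniformly bounded inverses, then local inverses can be patched together to a regularizer (see \cite{RaRoSi}). Second, the uniform bound is automatic. This was a long-standing problem until Lindner and Seidel \cite{LiSe} solved it. They localize lower norms uniformly over all limit operators, recentre almost minimizing vectors along a nested family of scales, and pass to a limit of the shifted operators. This scheme was adapted to discrete metric spaces in \cite{SpWi}, to the analytic Fock space in \cite{FuHa19} and to metric measure spaces in \cite{HaSe}. More recently, Fulsche and Hagger brought in quantum harmonic analysis \cite{FuHa23,FuHa25}. Once that theory is set up, the compactness criterion follows quickly, whereas the Fredholm criterion in \cite{FuHa25} draws on the theory of band-dominated operators as well. There is also a related invertibility theorem for amenable \'etale groupoids, which Exel \cite{Exel} proved using induced representations.

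In this paper we avoid both stages. If $(f_j)$ is a weakly null sequence of unit vectors in $H$, then the probability measures $\abs{f_j}^2 \mathrm{d}\mu$ cluster at a probability measure $m$ on $\beta\C \setminus \C$. We show, essentially by Fubini's theorem, that
\begin{equation} \label{eq:key}
\liminf_{j \to \infty} \norm{Tf_j}^2 \leq \int_{\beta\C \setminus \C} \norm{T_x}^2 \dd m(x)
\end{equation}
for every band-dominated $T$. The compactness criterion is immediate from this, and the Fredholm criterion follows by applying \eqref{eq:key} to $I - T^*T$ for a contraction $T$. Uniformity never becomes an issue because the right-hand side is an integral: a function that is everywhere less than $1$ may have supremum $1$, but its mean is less than $1$.

Several ingredients are borrowed. Averaging over all translates of a window is an idea of Chandler-Wilde, Chonchaiya and Lindner, which is used in the second proof of \cite[Proposition 6]{LiSe} and in \cite[Proposition 3.4]{HaLiSe}. These are the closest precursors of Lemma \ref{lem:average} below. There the average serves to select one good window. We keep the whole average, as Agmon \cite{Agmon} does in his treatment of Persson's formula for Schr\"odinger operators. Weak limits of densities are familiar from concentration-compactness \cite{Lions}, and the passage from attained norms to invertibility is a known $C^*$-algebra argument (see \cite{Exel,NiPr}). The preparatory Lemmas \ref{lem:P} and \ref{lem:limit} are known from \cite{Hagger} and \cite[Section 4]{HaSe}, and we prove them along the same lines. What is new, to the best of our knowledge, is the inequality \eqref{eq:key} and its use in place of the two stages above.

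\section{Properties of band operators and of \texorpdfstring{$P$}{P}} \label{sec:properties}

We write $\Lc(H)$ for the bounded operators on $H$ and $B(z,r)$ for the open disk with centre $z$ and radius $r$. For a measurable set $E \subseteq \C$, let $\chi_E$ be the operator of multiplication by its characteristic function on $L^2(\C,\mu)$. We abbreviate $\chi_{z,r} := \chi_{B(z,r)}$ and $\chi_r := \chi_{0,r}$. Every $T \in \Lc(H)$ is identified with its extension by zero $TP$ to $L^2(\C,\mu)$. In particular, the identity on $H$ is from now on written as $P$.

\begin{defn}
A bounded operator $S$ on $L^2(\C,\mu)$ is a band operator of width $\omega > 0$ if $\chi_ES\chi_F = 0$ whenever $\dist(E,F) \geq \omega$. The norm closure of the set of all band operators is denoted by $\BDO^2$. We call $T \in \Lc(H)$ band-dominated if $TP \in \BDO^2$, and we write $\Ac$ for the set of these operators.
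\end{defn}

Sums, adjoints and products of band operators are band operators (for products the widths add), so $\BDO^2$ and $\Ac$ are $C^*$-algebras. If $S$ has width $\omega$, then
\begin{equation} \label{eq:band}
\chi_{z,r}S = \chi_{z,r}S\chi_{z,r+\omega} \quad \text{for all } z \in \C,\ r > 0.
\end{equation}
This leads to the following estimate.

\begin{lem} \label{lem:average}
Let $S$ be a band operator of width $\omega$. For all $r > 0$ and $f \in L^2(\C,\mu)$ we have
\[\norm{Sf}^2 \leq \Big(1+\frac{\omega}{r}\Big)^2 \int_{\C} \norm{\chi_{w,2r+\omega}S}^2 \abs{f(w)}^2 \dd\mu(w).\]
\end{lem}

\begin{proof}
The function $w \mapsto \norm{\chi_{w,2r+\omega}S}$ is measurable, being the supremum of the continuous functions $w \mapsto \norm{\chi_{w,2r+\omega}Sg}$, $\norm{g} = 1$. If $w \in B(z,r+\omega)$, then $B(z,r) \subseteq B(w,2r+\omega)$. Hence \eqref{eq:band} gives
\[\norm{\chi_{z,r}Sf}^2 \leq \norm{\chi_{z,r}S}^2\norm{\chi_{z,r+\omega}f}^2 \leq \int_{B(z,r+\omega)} \norm{\chi_{w,2r+\omega}S}^2\abs{f(w)}^2 \dd\mu(w).\]
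Integrating with respect to $\mathrm{d}z$ and using Fubini's theorem on both sides, we get
\[\pi r^2\norm{Sf}^2 \leq \pi(r+\omega)^2\int_{\C} \norm{\chi_{w,2r+\omega}S}^2\abs{f(w)}^2 \dd\mu(w). \qedhere\]
\end{proof}

Translations act on $L^2(\C,\mu)$ through the Weyl operators
\[(W_zf)(w) := f(w-z)e^{w\bar z - \frac{1}{2}\abs{z}^2}.\]
They are unitary, depend strongly continuously on $z$, and satisfy $W_z^* = W_{-z}$ as well as
\begin{equation} \label{eq:shift}
W_{-z}\chi_{z,r}W_z = \chi_r.
\end{equation}
Testing on compactly supported functions shows that $W_z \to 0$ weakly as $\abs{z} \to \infty$. The next lemma contains all we need to know about $H$.

\begin{lem} \label{lem:P}
The projection $P$ commutes with every Weyl operator and belongs to $\BDO^2$. Moreover, $\chi_rP$ and $P\chi_r$ are compact for all $r > 0$.
\end{lem}

\begin{proof}
The substitution $w \mapsto w + \zeta$ in \eqref{eq:P} yields
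\[PW_\zeta f(z) = e^{z\bar\zeta - \frac{1}{2}\abs{\zeta}^2}\int_{\C} f(w)\,q(\abs{z-\zeta-w}^2)e^{(z-\zeta)\bar w} \dd\mu(w) = W_\zeta Pf(z).\]
Multiplication by $\pi^{-1/2}e^{-\abs{z}^2/2}$ maps $L^2(\C,\mu)$ unitarily onto $L^2(\C,\mathrm{d}z)$ and preserves supports. It turns $P$ into an integral operator whose kernel has modulus $h(z-w)$, where $h(z) := \frac{1}{\pi}\lvert q(\abs{z}^2)\rvert e^{-\abs{z}^2/2}$. As $h$ is square integrable, $\chi_rP$ and $P\chi_r$ are Hilbert--Schmidt. Restricting the kernel to $\abs{z-w} < \omega$ gives a band operator. By Young's inequality, its distance from $P$ is at most $\int_{\abs{z} \geq \omega} h(z) \dd z$, which tends to $0$ as $\omega \to \infty$.
\end{proof}

\section{Limit operators and boundary measures} \label{sec:limit}

For $T \in \Lc(H)$ and $z \in \C$ put $T_z := W_{-z}TW_z \in \Lc(H)$. The map $z \mapsto T_z$ is weakly continuous and takes values in the closed ball of radius $\norm{T}$, which is compact in the weak operator topology. It therefore has a unique weakly continuous extension $x \mapsto T_x$ to $\beta\C$, and we have $\norm{T_x} \leq \norm{T}$ and $(T^*)_x = (T_x)^*$. The operators $T_x$ with $x \in \beta\C \setminus \C$ are the limit operators of $T$. In \cite{Hagger} they are defined, for $T \in \Ac$, as strong limits. The following lemma shows that this is the same thing.

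\begin{lem} \label{lem:limit}
Let $T \in \Ac$. Then $x \mapsto \chi_rT_x$ is norm continuous on $\beta\C$ for every $r > 0$, and $x \mapsto T_x$ is strongly continuous on $\beta\C$. For fixed $x$, the map $T \mapsto T_x$ is a unital $*$-homomorphism from $\Ac$ to $\Lc(H)$.
\end{lem}

\begin{proof}
Let $\epsilon > 0$ and choose a band operator $S$, say of width $\omega$, with $\norm{T-S} \leq \epsilon$. By \eqref{eq:band} and \eqref{eq:shift}, the estimate
\[\norm{\chi_rT_x - \chi_rT_x\chi_{r+\omega}} \leq \epsilon\]
holds for $x \in \C$. Taking weak limits extends it to all $x \in \beta\C$. The map
\[x \mapsto \chi_rT_x\chi_{r+\omega} = (\chi_rP)T_x(P\chi_{r+\omega})\]
is norm continuous, because compact factors on both sides turn bounded weak convergence into norm convergence. So $x \mapsto \chi_rT_x$ is a uniform limit of norm continuous maps and hence norm continuous.

Applying this to $T^*$ and taking adjoints shows that $x \mapsto T_x\chi_r$ is norm continuous too. Since compactly supported functions are dense in $L^2(\C,\mu)$, strong continuity follows. The last assertion is clear for $x \in \C$ and is preserved under bounded strong limits.
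\end{proof}

We can now prove the inequality announced in the introduction.

\begin{prop} \label{prop:key}
Let $(f_j)$ be a weakly null sequence of unit vectors in $H$. Then there is a Borel probability measure $m$ on $\beta\C \setminus \C$ such that \eqref{eq:key} holds for all $T \in \Ac$. In particular, for every $T \in \Ac$ there is an $x \in \beta\C \setminus \C$ with
\[\norm{T_x} \geq \liminf_{j \to \infty} \norm{Tf_j}.\]
\end{prop}

\begin{proof}
Regard the $\abs{f_j}^2 \mathrm{d}\mu$ as probability measures on the compact space $\beta\C$. By the theorems of Banach--Alaoglu and Riesz, they have a weak$^*$ cluster point $m$, which is again a probability measure. As $\chi_rP$ is compact, we have $\norm{\chi_rf_j} \to 0$ for every $r$. Thus $m$ annihilates all continuous functions with compact support in $\C$, and so $m(\C) = 0$.

Let $T \in \Ac$. By Lemma \ref{lem:limit}, the function $x \mapsto \norm{T_x} = \sup_{r \in \N}\norm{\chi_rT_x}$ is Borel measurable. Given $\epsilon > 0$, choose a band operator $S$, say of width $\omega$, with $\norm{T-S} \leq \epsilon$. For $r > 0$ the function
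\[\phi(x) := \norm{\chi_{2r+\omega}T_x} + \epsilon\]
is continuous on $\beta\C$, and \eqref{eq:shift} shows that $\norm{\chi_{w,2r+\omega}S} \leq \phi(w)$ for $w \in \C$. Lemma \ref{lem:average} therefore implies
\[\norm{Tf_j} \leq \epsilon + \Big(1+\frac{\omega}{r}\Big)\left(\int_{\C} \phi^2\abs{f_j}^2 \dd\mu\right)^{1/2}.\]
Along a subsequence, the integrals on the right converge to $\int \phi^2 \dd m$. Since $\phi(x) \leq \norm{T_x} + \epsilon$, we obtain
\[c := \liminf_{j \to \infty}\norm{Tf_j} \leq \epsilon + \Big(1+\frac{\omega}{r}\Big)\left(\int_{\beta\C \setminus \C} (\norm{T_x}+\epsilon)^2 \dd m(x)\right)^{1/2}.\]
Letting first $r \to \infty$ and then $\epsilon \to 0$ proves \eqref{eq:key}.

Finally, if $c^2 - \norm{T_x}^2$ were strictly positive for all $x \in \beta\C \setminus \C$, then its integral would be strictly positive, contradicting \eqref{eq:key}.
\end{proof}

Both criteria are direct consequences.

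\begin{thm}[Theorem 14 of \cite{Hagger}] \label{thm:main}
Let $H$ be any of the spaces $\Fc^2_{(k)}$ or $\Fc^2_n$, $k,n \geq 1$, and let $T \in \Lc(H)$.
\begin{itemize}
\item[(a)] $T$ is compact if and only if $T \in \Ac$ and $T_x = 0$ for every $x \in \beta\C \setminus \C$.
\item[(b)] If $T \in \Ac$, then $T$ is Fredholm if and only if every $T_x$, $x \in \beta\C \setminus \C$, is invertible on $H$.
\end{itemize}
\end{thm}

\begin{proof}
(a) If $T$ is compact, then it is the norm limit of the band operators $\chi_rT\chi_r$, so $T \in \Ac$. Moreover, $W_z \to 0$ weakly implies $\norm{T_zg} = \norm{TW_zg} \to 0$ as $\abs{z} \to \infty$ for every $g \in H$. Hence all limit operators vanish.

If $T \in \Ac$ is not compact, then there is a weakly null sequence of unit vectors $f_j \in H$ with $\liminf \norm{Tf_j} > 0$. Proposition \ref{prop:key} provides a non-zero limit operator.

(b) Let $T$ be Fredholm and write $P = RT + K$ with $R,K \in \Lc(H)$ and $K$ compact. Applying this identity to $W_zg$ for $g \in H$ gives
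\[\norm{g} \leq \norm{R}\norm{T_zg} + \norm{KW_zg}.\]
As $z \to x \in \beta\C \setminus \C$, we get $\norm{g} \leq \norm{R}\norm{T_xg}$, so $T_x$ is bounded below on $H$. The same argument for $T^*$ shows that $(T_x)^*$ is bounded below. Thus $T_x$ is invertible.

Now suppose that $T$ is not Fredholm, and scale it so that $\norm{T} \leq 1$. An operator that is bounded below on a closed subspace of finite codimension has finite-dimensional kernel and closed range. So at least one of $T$ and $T^*$ is bounded below on no such subspace of $H$. Since $(T^*)_x = (T_x)^*$, we may assume that it is $T$. We can then inductively choose an orthonormal sequence $(f_j)$ in $H$ with $Tf_j \to 0$. It follows that $\norm{(P - T^*T)f_j} \to 1$. Proposition \ref{prop:key}, applied to $P - T^*T \in \Ac$, yields an $x \in \beta\C \setminus \C$ with
\[\norm{P - T_x^*T_x} \geq 1.\]
If $T_x$ were invertible, we would have $\delta P \leq T_x^*T_x \leq P$ for some $\delta > 0$ and hence $\norm{P - T_x^*T_x} \leq 1-\delta$. Therefore $T_x$ is not invertible.
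\end{proof}

We also obtain formulas for the essential spectrum and for the essential norm $\norm{T}_{\ess}$, the distance from $T$ to the compact operators. For sequence spaces they can be found in \cite{LiSe} and \cite[Theorem 3.2]{HaLiSe}.

\begin{cor}
For $T \in \Ac$ we have
\[\spec_{\ess}(T) = \bigcup_{x \in \beta\C \setminus \C} \spec(T_x) \quad \text{and} \quad \norm{T}_{\ess} = \max_{x \in \beta\C \setminus \C}\norm{T_x},\]
where the spectra are those of operators on $H$.
\end{cor}

\begin{proof}
The first formula is Theorem \ref{thm:main} (b) for $T - \lambda P$. By part (a), $\norm{T_x} = \norm{(T+K)_x} \leq \norm{T+K}$ for all compact $K$, so $\norm{T_x} \leq \norm{T}_{\ess}$. Conversely, $T$ has norm at least $\norm{T}_{\ess}$ on every closed subspace of finite codimension. Hence there is an orthonormal sequence with $\norm{Tf_j} \geq \norm{T}_{\ess} - \frac{1}{j}$, and Proposition \ref{prop:key} applies.
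\end{proof}

\section{Matrix valued Berezin transforms} \label{sec:Berezin}

In \cite{Hagger}, compactness is also characterized by a matrix valued Berezin transform. The proof there is a reduction to the theorems of Bauer and Isralowitz \cite{BaIs} and of Bauer and Fulsche \cite{BaFu}. For completeness we derive this result from Theorem \ref{thm:main} instead, by the usual injectivity argument. Let
\[l_{z,k}(w) := \frac{(\bar w - \bar z)^{k-1}}{\sqrt{(k-1)!}}\,e^{w\bar z - \frac{1}{2}\abs{z}^2}.\]
We use two classical facts. First, $V_k := \frac{1}{\sqrt{(k-1)!}}\big(\bar w - \frac{\partial}{\partial w}\big)^{k-1}$ maps $\Fc^2_1$ isometrically onto $\Fc^2_{(k)}$ \cite{Vasilevski}. Note that $V_kl_{z,1} = l_{z,k}$. Second, the Berezin transform on $\Fc^2_1$ is injective: if $A \in \Lc(\Fc^2_1)$ and $\scpr{Al_{z,1}}{l_{z,1}} = 0$ for all $z \in \C$, then $A = 0$ \cite[Chapter 3]{Zhu}.

\begin{thm}[Theorem 16 of \cite{Hagger}]
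Let $j,k,n \geq 1$.
\begin{itemize}
\item[(a)] A bounded operator $T \colon \Fc^2_{(j)} \to \Fc^2_{(k)}$ is compact if and only if its extension by zero lies in $\BDO^2$ and $\scpr{Tl_{z,j}}{l_{z,k}} \to 0$ as $\abs{z} \to \infty$.
\item[(b)] An operator $T \in \Lc(\Fc^2_n)$ is compact if and only if it is band-dominated and the matrix $\big(\scpr{Tl_{z,j}}{l_{z,k}}\big)_{j,k = 1}^n$ tends to $0$ as $\abs{z} \to \infty$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) is part (b) for the extension of $T$ by zero to $\Fc^2_n$, where $n = \max\{j,k\}$. In (b), the conditions are necessary by Theorem \ref{thm:main} (a) and because $l_{z,j} = W_zl_{0,j} \to 0$ weakly. Conversely, assume that they hold and let $x \in \beta\C \setminus \C$. From $W_\zeta l_{z,k} = e^{-i\Imag(\zeta\bar z)}l_{z+\zeta,k}$ we get
\[\scpr{V_k^*T_xV_jl_{z,1}}{l_{z,1}} = \lim_{\zeta \to x}\scpr{T_\zeta l_{z,j}}{l_{z,k}} = \lim_{\zeta \to x}\scpr{Tl_{z+\zeta,j}}{l_{z+\zeta,k}} = 0\]
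for all $z \in \C$ and $j,k \leq n$. So $V_k^*T_xV_j = 0$ for all $j,k \leq n$, which means $T_x = 0$. By Theorem \ref{thm:main} (a), $T$ is compact.
\end{proof}

\section{Remarks} \label{sec:remarks}

The proof of Theorem \ref{thm:main} also tells us where the non-invertible limit operators are. Let $T \in \Ac$ be a contraction with $Tf_j \to 0$, where $(f_j)$ and $m$ are as in Proposition \ref{prop:key}. The function $x \mapsto \norm{P - T_x^*T_x}^2$ is bounded by $1$ and has integral at least $1$, so it equals $1$ almost everywhere. Hence $T_x$ fails to be bounded below on $H$ for $m$-almost every $x$.

Polyanalyticity entered Section \ref{sec:limit} only through Lemma \ref{lem:P}. Theorem \ref{thm:main} thus holds for the range of any orthogonal projection with the three properties listed there. The argument also applies to $\ell^2(\Z^N)$ with $P = I$, if disks, area measure and Weyl operators are replaced by cubes, counting measure and shifts. This gives a short proof of the Lindner--Seidel theorem on that space.

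On the other hand, the step from $T$ to $P - T^*T$ uses the Hilbert space structure. This covers the theorem of \cite{Hagger} in full, but we have not reproved the results of \cite{FuHa25,HaSe,LiSe,SpWi} for $p \neq 2$ or for more general underlying spaces.

\begin{thebibliography}{99}

\bibitem{AbFei} L.~D.~Abreu and H.~G.~Feichtinger, \emph{Function spaces of polyanalytic functions}, in: Harmonic and Complex Analysis and its Applications, Birkh\"auser, 2014, 1--38.

\bibitem{Agmon} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{BaFu} W.~Bauer and R.~Fulsche, \emph{Berger--Coburn theorem, localized operators, and the Toeplitz algebra}, in: Operator Algebras, Toeplitz Operators and Related Topics, Birkh\"auser, 2020, 53--77.

\bibitem{BaIs} W.~Bauer and J.~Isralowitz, \emph{Compactness characterization of operators in the Toeplitz algebra of the Fock space $F^p_\alpha$}, J.~Funct.~Anal.~263 (2012), 1323--1355.

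\bibitem{Exel} R.~Exel, \emph{Invertibility in groupoid $C^*$-algebras}, arXiv:1302.1728.

\bibitem{FuHa19} R.~Fulsche and R.~Hagger, \emph{Fredholmness of Toeplitz operators on the Fock space}, Complex Anal.~Oper.~Theory 13 (2019), 375--403.

\bibitem{FuHa23} R.~Fulsche and R.~Hagger, \emph{Quantum harmonic analysis for polyanalytic Fock spaces}, arXiv:2308.11292.

\bibitem{FuHa25} R.~Fulsche and R.~Hagger, \emph{Fredholm operators on abelian phase spaces}, arXiv:2511.18175.

\bibitem{Hagger} R.~Hagger, \emph{Toeplitz and related operators on polyanalytic Fock spaces}, arXiv preprint, January 2022.

\bibitem{HaLiSe} R.~Hagger, M.~Lindner and M.~Seidel, \emph{Essential pseudospectra and essential norms of band-dominated operators}, J.~Math.~Anal.~Appl.~437 (2016), 255--291; arXiv:1504.00540.

\bibitem{HaSe} R.~Hagger and C.~Seifert, \emph{Limit operators techniques on general metric measure spaces of bounded geometry}, J.~Math.~Anal.~Appl.~489 (2020), 124180; arXiv:1908.01985.

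\bibitem{LiSe} M.~Lindner and M.~Seidel, \emph{An affirmative answer to a core issue on limit operators}, J.~Funct.~Anal.~267 (2014), 901--917; arXiv:1401.1300.

\bibitem{Lions} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev.~Mat.~Iberoamericana 1 (1985), 145--201.

\bibitem{NiPr} V.~Nistor and N.~Prudhon, \emph{Exhaustive families of representations and spectra of pseudodifferential operators}, J.~Operator Theory 78 (2017), 247--279.

\bibitem{RaRoSi} V.~Rabinovich, S.~Roch and B.~Silbermann, \emph{Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, 2004.

\bibitem{SpWi} J.~\v{S}pakula and R.~Willett, \emph{A metric approach to limit operators}, Trans.~Amer.~Math.~Soc.~369 (2017), 263--308; arXiv:1408.0678.

\bibitem{Vasilevski} N.~L.~Vasilevski, \emph{Poly-Fock spaces}, in: Differential Operators and Related Topics, Oper.~Theory Adv.~Appl.~117, Birkh\"auser, 2000, 371--386.

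\bibitem{Zhu} K.~Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics 263, Springer, 2012.

\end{thebibliography}

\end{document}
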